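\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\clv}{\mathcal{V}}
\newcommand{\cld}{\mathcal{D}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Generating Vectors of Analytic Toeplitz Operators}
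\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least number of generating vectors (the spectral
multiplicity) of the Toeplitz operator $T_\vp$ on $H^2$, for an
arbitrary non-constant symbol $\vp\in H^\infty$. This number is shown
to be $\nu$ or $\nu+1$, where $\nu$ is the largest size of a fibre of
$\vp$ in the closed disc, boundary fibres being counted almost
everywhere. Both values occur for every finite $\nu$. In particular,
$T_\vp$ has a finite generating set if and only if $\vp$ has bounded
valence.
\end{abstract}

\maketitle

\section*{Notation}

\begin{list}{\quad}{}
\item $\D$, $\T$ \quad Open unit disc and unit circle.
\item $D(a,r)$ \quad Open disc with centre $a$ and radius $r$.
\item $m$ \quad Normalized Lebesgue measure on $\T$.
\item $P_z$ \quad Harmonic measure on $\T$ for the point $z\in\D$.
\item $d^2\la$ \quad Area measure.
\item $\clp_n$ \quad Polynomials in $z$ of degree less than $n$, with
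a fixed norm.
\item $\rem(h,W)$ \quad Remainder of $h$ on division by the polynomial $W$.
\item $N^+$ \quad Smirnov class of $\D$.
\item $\|f\|_0$ \quad $\int_\T\log(1+|f|)\,dm$, which defines the
metric of $N^+$.
\end{list}

A function of bounded type and its non-tangential boundary function
are denoted by the same letter. The symbol $\vp\in H^\infty$ is never
constant. Positive constants $C$ and $c$ may change from line to line.

\section{Introduction}

How many vectors are needed to generate a Hilbert space under a given
operator? For a bounded operator $T$ on $\mathcal H$ and a set
$S\subseteq\mathcal H$, write $[S]_T$ for the closed span of the
vectors $T^kh$ with $k\ge0$ and $h\in S$. The \textit{rank} of $T$,
also called its spectral multiplicity, is
\[
\rank T=\inf\{\#S:[S]_T=\mathcal H\}.
\]
For a normal operator the answer is local: it is the essential
supremum of the multiplicity function. We look for an answer of the
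same kind for the analytic Toeplitz operators $T_\vp f=\vp f$ on the
Hardy space $H^2$. Two cases are well understood.

\noindent Case I: If $\vp$ is inner, then $T_\vp$ is a unilateral
shift, and its rank is the degree of $\vp$.

\noindent Case II: If $\vp$ is holomorphic on the closed disc, the
rank was computed by Solomyak and Volberg \cite{SV}, who also treated
certain smooth symbols. Their answer counts preimages of points, and
preimages on the circle matter.

For rough symbols even cyclicity is delicate; see Wogen \cite{W} and
Akeroyd, Khavinson and Shapiro \cite{AKS}. A conformal map onto a disc
with a radial slit gives an operator which is not cyclic (cf.\
\cite{AFR}), while conformal maps onto some crescents give cyclic
operators although the vector $1$ is not cyclic \cite{AKS}. To our
knowledge the problem of estimating $\rank T_\vp$ from above for a
general $\vp\in H^\infty$ has remained open. We know of no earlier
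proof that bounded valence implies finite rank, even for univalent
symbols.

To describe the result we attach two numbers to a point $\la\in\C$.
The first, $d(\la)$, is the number of zeros of $\vp-\la$ in $\D$,
counted with multiplicity. For the second, put $\om=m\circ\vp^{-1}$
and disintegrate
\[
m=\int\sigma_\la\,d\om(\la),
\]
where $\sigma_\la$ is a probability measure carried by
$\{\xi\in\T:\vp(\xi)=\la\}$ for $\om$-almost every $\la$. Then
$b(\la):=\#\supp\sigma_\la$ is the multiplicity function of
multiplication by $\vp$ on $L^2(\T)$. The \textit{local rank} of
$\vp$ is
\[
\nu(\vp)=\max\Big\{\sup_{\C}d,\ \esssup_{\om}\,(d+b)\Big\}.
\]
Our main result, Theorem \ref{main}, is that
\[
\nu(\vp)\le\rank T_\vp\le\nu(\vp)+1\qquad(\vp\in H^\infty).
\]
It follows that the rank is finite exactly when $d$ is bounded. Both
values occur for every finite local rank, so the estimate cannot be
improved in terms of $\nu(\vp)$. We decide between the two values when
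$\nu(\vp)=1$ and for a related family of symbols, but not in general.

The plan of the proof comes from the work of Chattopadhyay, Das and
Sarkar \cite{CDS} on Rudin's quotient modules. There the co-rank is
the supremum of the co-ranks of finite dimensional pieces attached to
points. The lower bound is read off from spaces on which the operators
act as scalars. For the upper bound, local generators are added
together with small coefficients, and each is recovered by a
multiplier which annihilates the others. Here the finite dimensional
pieces are the fibres of $\vp$. They form a continuum, so such
multipliers are not given in advance. Most of our work goes into
constructing them, by gluing interpolating polynomials on the fibres
into rational functions.

Some further ideas are borrowed. The lower bound is a standard
argument (cf.\ \cite{SV}). The gluing follows Vitushkin's scheme of
localizing and matching Laurent coefficients \cite{V}. The use of one
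extra vector to pass from rational functions to polynomials is in the
spirit of Herrero \cite{H}. Proposition \ref{bmo} is a finitely valent
form of Baernstein's theorem \cite{Ba} that the logarithm of a
univalent function has bounded mean oscillation.

Section 2 collects estimates for functions of bounded valence. Section
3 studies the fibres and contains the lower bound. In Section 4 we
construct the rational approximations, and in Section 5 we prove the
main theorem. The last section treats cyclicity and gives examples.

\section{Preliminaries and preparatory results}

We use the standard facts that $N^+$ is a topological algebra in which
polynomials are dense, that outer functions are invertible in $N^+$,
and that $N^+\cap L^p=H^p$. Put $\om_z=P_z\circ\vp^{-1}$, and note that
\begin{equation}\label{poisson}
P_z\le\frac{2}{1-|z|}\,m.
\end{equation}

Beurling's inequality (see \cite{CM}) says that
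$m\{|f|\ge t\}\le Ce^{-t^2}$ if $f$ is holomorphic in $\D$, $f(0)=0$
and $\int_\D|f'|^2\,d^2z\le\pi$. Let $v$ be a bounded, locally
Lipschitz real function in $\D$ with radial limits almost everywhere
and with finite Dirichlet integral $\cld(v)=\int_\D|\nabla v|^2\,d^2z$.
The harmonic function with the same boundary values has no larger
Dirichlet integral. Hence
\begin{equation}\label{beurling}
m\Big\{\Big|v-\int v\,dm\Big|\ge t\Big\}\le C\exp\big(-\pi t^2/\cld(v)\big).
\end{equation}
If $d\le n$ everywhere, a change of variables gives
\begin{equation}\label{trunc}
\cld\Big(\min\big\{(\pm\log|\vp-\la|-s)^+,\,t\big\}\Big)\le2\pi nt.
\qquad(s\in\mathbb R,\ t>0)
\end{equation}

Let $O_\la$ be the outer factor of $\vp-\la$, so that
$\log|O_\la(z)|=\int\log|w-\la|\,d\om_z(w)$.

\begin{Proposition}\label{bmo}
Suppose that $d\le n$ everywhere. The following hold for all
$\la\in\C$, with constants depending only on $n$.

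\textup{(a)} For $z\in\D$ and $t>0$,
\[
\om_z\big\{w:\big|\log|w-\la|-\log|O_\la(z)|\big|>t\big\}\le Ce^{-ct}.
\]

\textup{(b)} If $\om(D(\la,r))\le1/2$ and $0<s<1$, then
\[
\om(D(\la,sr))\le Cs^c\,\om(D(\la,r)).
\]

\textup{(c)} The inner factor $B_\la$ of $\vp-\la$ is a Blaschke
product of degree $d(\la)$.
\end{Proposition}

\begin{proof}
(a) After composing $\vp$ with an automorphism of $\D$ we may take
$z=0$. Let $s$ be a median of $u=\log|\vp-\la|$ on $\T$, and let
$v=\min\{(\pm(u-s))^+,t\}$. Then $\int v\,dm\le t/2$, so
\eqref{beurling} and \eqref{trunc} give
$m\{\pm(u-s)\ge t\}\le Ce^{-t/(8n)}$. In particular
$|s-\int u\,dm|\le C$, and (a) follows.

(b) Put $E_r=\{\xi\in\T:|\vp(\xi)-\la|<r\}$. The maximal dyadic arcs
$I$ with $m(E_r\cap I)>m(I)/2$ are proper arcs, cover almost all of
$E_r$, and have total measure at most $2m(E_r)$. Given such an $I$,
choose $z$ with $P_z\ge c\,m/m(I)$ on the parent of $I$. At least half
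of the parent lies outside $E_r$, so $P_z(\T\setminus E_r)\ge c$. By
(a), $|O_\la(z)|\ge cr$. By (a) again, $P_z(E_{sr})\le Cs^c$, whence
$m(E_{sr}\cap I)\le Cs^cm(I)$. Now sum over $I$.

(c) Since $\om$ has no atoms, (b) applies to all $\la$ once $r$ is
small. The logarithmic potential of $\om_z$ is therefore continuous,
and $|B_\la(z)|$ is continuous in $\la$. By Rudin's theorem \cite{R},
$B_\la$ is a Blaschke product for all $\la$ outside a set of capacity
zero. So every $|B_\la|$ is the modulus of a locally uniform limit of
Blaschke products of degree at most $n$. Such a limit is a finite
Blaschke product.
\end{proof}

When $d\le n$ everywhere we shall use the spaces
\[
\clm=\sum_{i=0}^{n-1}\C[\vp]\,z^i,\qquad
\clv=\{p/Q(\vp):p\in\clm,\ Q\ne0\text{ a polynomial}\}.
\]

\begin{Lemma}\label{division}
If $d\le n$ everywhere, then $N^+=\clm+Q(\vp)N^+$ for every polynomial
$Q\ne0$. Moreover, every rational function of $z$ lies in $\clv+N^+$.
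\end{Lemma}

\begin{proof}
Hermite interpolation at the zeros of $B_\la$ and Proposition
\ref{bmo}(c) give $N^+=\clp_n+(\vp-\la)N^+$. The first claim follows
by induction on the degree of $Q$. If $g$ is rational, choose $Q$ with
$Q(\vp)g\in N^+$, apply the first claim, and divide by $Q(\vp)$.
\end{proof}

For $0<\rho<1$, let $Y_\rho$ be the set of $\la$ for which either
$\vp-\la$ has a zero in $\{1-\rho<|z|<1\}$, or $\supp\sigma_\la$
contains two points at distance less than $\rho$. The next lemma says
that two nearby sheets of $\vp$ force $Y_\rho$ to be large.

\begin{Lemma}\label{lift}
Let $\zeta\ne\zeta'$ be points of $\D$ with $\vp(\zeta)=\vp(\zeta')$,
and let $\xi\in\T$. Then
\[
\om_\zeta(Y_\rho)+\om_{\zeta'}(Y_\rho)\ge
1-8\rho^{-2}\big(|\zeta-\xi|+|\zeta'-\xi|\big).
\]
\end{Lemma}

\begin{proof}
Normalize the analytic curve $\{(z,z')\in\D^2:\vp(z)=\vp(z')\}$, and
let $X$ be a component containing a point over $(\zeta,\zeta')$. The
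map $X\to\D^2$ is proper with finite fibres. As $X$ carries a
non-constant bounded holomorphic function, its universal cover is
$\D$. We obtain holomorphic maps $\alpha,\beta:\D\to\D$ with
\[
\alpha(0)=\zeta,\qquad\beta(0)=\zeta',\qquad
\vp\circ\alpha=\vp\circ\beta.
\]
No radial limit of $(\alpha,\beta)$ lies in $\D^2$. Otherwise the
image of that radius would converge in $X$, and the radius itself,
being a lift under a covering map, would converge in $\D$. Thus
$\max\{|\alpha|,|\beta|\}=1$ almost everywhere on $\T$. Also
$\alpha\ne\beta$ almost everywhere on $\T$, since
$\alpha(0)\ne\beta(0)$.

By Lindel\"of's theorem, $\vp(\alpha(t))$ and $\vp(\beta(t))$ exist
and have a common value $w(t)$ for almost every $t\in\T$. By
L\"owner's inequality,
\begin{equation}\label{lowner}
m\{\alpha\in E\}\le P_\zeta(E),\qquad m\{\beta\in E\}\le P_{\zeta'}(E)
\end{equation}
for Borel sets $E\subseteq\T$. Almost every $\xi'\in\T$ belongs to
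$\supp\sigma_{\vp(\xi')}$. So, for almost every $t$, whichever of
$\alpha(t)$ and $\beta(t)$ are unimodular belong to
$\supp\sigma_{w(t)}$.

It follows that $w(t)\in Y_\rho$ for almost every $t$ in the set
\[
K=\{|\alpha-\xi|<\rho/2\}\cap\{|\beta-\xi|<\rho/2\}.
\]
By \eqref{lowner}, $m(K)\le\om_\zeta(Y_\rho)+\om_{\zeta'}(Y_\rho)$.
Finally $\int|\alpha-\xi|^2dm\le2|\zeta-\xi|$, and similarly for
$\beta$, so Chebyshev's inequality finishes the proof.
\end{proof}

\section{Local ranks and fibres}

We shall use the Besicovitch differentiation theorem for $\om$
(\cite[Chapter 2]{M}). It shows that $\om$-almost every $\la$ is a
Lebesgue point, relative to $\om$, of a given bounded Borel function,
and that
\begin{equation}\label{density}
\liminf_{r\to0}r^{-2}\om(D(\la,r))>0\qquad\text{for $\om$-almost every }\la.
\end{equation}

\begin{Proposition}\label{lower}
$\nu(\vp)\le\rank T_\vp$.
\end{Proposition}

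\begin{proof}
Let $f_1,\dots,f_k$ generate $H^2$. If a finite Blaschke product $B$
divides $\vp-\la$, then $T_\vp$ acts on $H^2/BH^2$ as the scalar
$\la$, so the $f_i$ span this quotient. Hence $d\le k$ everywhere.

For each $j\ge0$ choose $x_{j,s}\in\sum_i\C[\vp]f_i$ with
$\sum_s\|x_{j,s}-z^j\|^2<\infty$. For $\om$-almost every $\la$, all
the $f_i$ belong to $L^2(\sigma_\la)$, and $x_{j,s}\to z^j$ in
$L^2(\sigma_\la)$ for every $j$. For such a $\la$ put
\[
J_\la x=(x+B_\la H^2,\ x)\in(H^2/B_\la H^2)\oplus L^2(\sigma_\la).
\]
Then $J_\la(p(\vp)f_i)=p(\la)J_\la f_i$ for every polynomial $p$.
Passing to the limit, we see that $J_\la\C[z]$ lies in the span of
$J_\la f_1,\dots,J_\la f_k$. But $J_\la\C[z]$ has dimension
$d(\la)+b(\la)$.
\end{proof}

\begin{Proposition}\label{boundary}
If $d\le n$ everywhere, then $d\le n-1$ and $b\le4n$ hold
$\om$-almost everywhere.
\end{Proposition}

\begin{proof}
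If $d(\la)=n$, then by Rouch\'e's theorem all preimages of points near
$\la$ lie in a compact subset of $\D$. So $\la$ is not a boundary
value of $\vp$. This proves the first assertion.

Suppose that $b\ge k$ on a set of positive measure. Then there are
disjoint closed arcs $I_1,\dots,I_k$ such that
$\min_i\sigma_\la(I_i)>0$ on a set of positive measure. By
differentiation and \eqref{density}, we can fix a $\la$ such that
\[
m\{\xi\in I_i:|\vp(\xi)-\la|<r\}\ge cr^2
\]
for every $i$ and all small $r$. Choose disjoint lens-shaped domains
$\Omega_i\subseteq\D$, each having a slightly enlarged $I_i$ as one
side, and conformal maps $\psi_i:\D\to\Omega_i$. Each $\psi_i^{-1}$ is
bi-Lipschitz on $I_i$.

Let $t=\log(1/r)$ and $v=\min\{\log^+(1/|\vp-\la|),t\}$. By
\eqref{trunc}, some $i$ satisfies $\cld(v\circ\psi_i)\le2\pi nt/k$.
The mean of $v\circ\psi_i$ on $\T$ is bounded independently of $r$,
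since $\log|\vp\circ\psi_i-\la|$ is integrable. So \eqref{beurling}
gives
\[
ce^{-2t}\le C\exp\big(-k(t-C)^2/(2nt)\big).
\]
Letting $t\to\infty$ we get $k\le4n$.
\end{proof}

From now until the end of Section 4 we assume that
$n=\nu(\vp)<\infty$. For $\om$-almost every $\la$ the \textit{fibre
polynomial}
\[
W_\la(z)=\prod_{\zeta\in\D,\ \vp(\zeta)=\la}(z-\zeta)
\prod_{\xi\in\supp\sigma_\la}(z-\xi),
\]
with multiplicities in the first product, has degree at most $n$. It
depends measurably on $\la$. We measure the mass of $\om$ near $\la$
at the scale $\ell>0$ by
\[
\fm_\ell(\la)=\int\big(1+|w-\la|/\ell\big)^{-3}\,d\om(w).
\]
Clearly $0<\fm_\ell\le1$, and
\begin{equation}\label{mass}
\fm_\ell(\la)\le\Big(1+\frac{|\la-\la'|}{\ell}\Big)^3\fm_\ell(\la'),
\qquad\om(D(\la,R\ell))\le(1+R)^3\fm_\ell(\la).
\end{equation}

A point close to $\la$ may have preimages far from the fibre over
$\la$. The next result shows that this does not happen for preimages
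whose distance to $\T$ is at least a fixed multiple of the local mass.

\begin{Proposition}\label{sheets}
The following holds for $\om$-almost every $\la_0$. Let $\ell_k\to0$,
$\la_k=\la_0+O(\ell_k)$ and $\kappa>0$. Let $V_k$ be monic polynomials
of one and the same degree, with simple zeros, such that every zero
$\zeta$ of $V_k$ satisfies
\[
\vp(\zeta)=\la_k\quad\text{and}\quad
1-|\zeta|\ge\kappa\,\fm_{\ell_k}(\la_0).
\]
If $V_k\to V$, then $V$ divides $W_{\la_0}$.
\end{Proposition}

\begin{proof}
Since almost all fibres are finite, $\bigcap_jY_{1/j}$ is $\om$-null.
For almost every $\la_0$ there is therefore a $\rho$ such that
$Y_\rho$ has $\om$-density zero at $\la_0$. We also require $\la_0$ to
be a Lebesgue point of $\la\mapsto\sigma_\la(I)$ for each open arc $I$
in a countable base of $\T$.

By Hurwitz's theorem, the zeros of $V$ in $\D$ are zeros of
$\vp-\la_0$ of at least the same order. Let $\xi\in\T$ be a zero of
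$V$, and let $\zeta_k\to\xi$ be zeros of $V_k$. Since
$|B_{\la_0}(\zeta_k)|\to1$, we have $O_{\la_0}(\zeta_k)=O(\ell_k)$. By
Proposition \ref{bmo}(a), there is an $R$ such that the discs
$D_k=D(\la_0,R\ell_k)$ satisfy $\om_{\zeta_k}(D_k)\ge7/8$. So by
\eqref{poisson} and \eqref{mass}, a Borel set $E\subseteq\T$ with
$P_{\zeta_k}(E)\ge1/4$ satisfies
\begin{equation}\label{share}
m\big(E\cap\vp^{-1}(D_k)\big)\ge\frac{1-|\zeta_k|}{16}
\ge\frac{\kappa}{16(1+R)^3}\,\om(D_k).
\end{equation}
Take for $E$ a basic arc $I$ containing $\xi$. The left side is then
$\int_{D_k}\sigma_\la(I)\,d\om(\la)$, so $\sigma_{\la_0}(I)>0$. Hence
$\xi\in\supp\sigma_{\la_0}$.

It remains to see that $\xi$ is a simple zero of $V$. If it is not,
then $V_k$ has two distinct zeros tending to $\xi$. By Lemma
\ref{lift}, for large $k$ one of them, which we call $\zeta_k$,
satisfies $\om_{\zeta_k}(Y_\rho)\ge1/4$. Now \eqref{share}, with
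$E=\vp^{-1}(Y_\rho)$, contradicts the choice of $\rho$.
\end{proof}

\section{Rational representations}

We now approximate an arbitrary function by elements of $\clv$. These
may have poles in $\D$, and the point is to keep the Blaschke sum of
the poles small. We assume, as we may, that $\|\vp\|_\infty\le1$. The
scale $\ell<1$ will always be so small that $\om(D(a,\ell))\le1/2$ for
all $a$. Constants without subscripts depend only on $n$.

\begin{Lemma}\label{circle}
For $0<\theta<1/2$ there is a $\delta\in(0,1)$, depending only on
$\theta$ and $n$, with the following property. For every $a\in\C$
there is a radius $r_a$ such that
\[
4^{-n}\theta\,\fm_\ell(a)\le1-r_a\le\theta\,\fm_\ell(a)
\]
and $|\vp(z)-a|\ge\delta\ell$ whenever $|z|=r_a$.
\end{Lemma}

\begin{proof}
As $\vp-a$ has at most $n$ zeros, one of the numbers
$t=4^{-k}\theta\,\fm_\ell(a)$, $0\le k\le n$, is such that no zero
$\zeta$ satisfies $t/2<1-|\zeta|<2t$. Put $r_a=1-t$. Then
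$|B_a|\ge3^{-n}$ on the circle $|z|=r_a$.

Suppose that $|\vp(z)-a|<\delta\ell$ at a point of this circle. Then
$|O_a(z)|<3^n\delta\ell$, and Proposition \ref{bmo}(a) gives
$\om_z(D(a,C\delta\ell))\ge1/2$. By \eqref{poisson}, Proposition
\ref{bmo}(b) and \eqref{mass}, for small $\delta$ we obtain
\[
t/4\le\om(D(a,C\delta\ell))\le C\delta^c\,\fm_\ell(a).
\]
This is false once $\delta$ is small enough in terms of $\theta$ and $n$.
\end{proof}

Fix a polynomial $g$. The \textit{fibre interpolant}
\[
L(\la)=\rem(g,W_\la)\in\clp_n
\]
is defined $\om$-almost everywhere. It is bounded, since the zeros of
$W_\la$ lie in the closed disc, and
\begin{equation}\label{interp}
L(\vp(\xi))(\xi)=g(\xi)\qquad\text{for almost every }\xi\in\T.
\end{equation}
We first replace $L$ by a smooth function.

\begin{Proposition}\label{smooth}
Let $0<\theta<1/2$. For every small $\ell$ there is a smooth,
compactly supported function $A=A^{(\ell)}:\C\to\clp_n$ with the
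following properties.

\textup{(i)} $\|A\|+\ell\|\db A\|\le C_{g,\theta}$ everywhere.

\textup{(ii)} The polynomial $\db A(\la)$ vanishes, to at least the
same order, at every zero $\zeta$ of $\vp-\la$ with
$1-|\zeta|>8\theta\,\fm_\ell(\la)$.

\textup{(iii)} For $\om$-almost every $\la_0$ and every $R>0$, as
$\ell\to0$,
\[
A(\la_0)\to L(\la_0)\quad\text{and}\quad
\ell\sup_{D(\la_0,R\ell)}\|\db A\|\to0.
\]
\end{Proposition}

\begin{proof}
Let $\delta$ be as in Lemma \ref{circle}, and let $a$ run over the
square lattice of mesh $\delta\ell/2$. Choose a smooth partition of
unity $\{\chi_a\}$ with $\supp\chi_a\subseteq D(a,\delta\ell)$ and
$|\nabla\chi_a|\le C/(\delta\ell)$. For $\la\in D(a,\delta\ell)$ put
\[
V_a(\la)=\prod_{|\zeta|<r_a,\ \vp(\zeta)=\la}(z-\zeta).
\]
By Lemma \ref{circle} and the argument principle, $V_a(\la)$ has
constant degree and depends holomorphically on $\la$. Let
\[
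L_a=\frac1{\fm_\ell(a)}\int L(w)\big(1+|w-a|/\ell\big)^{-3}\,d\om(w)
\]
if $|a|\le2$, and let $L_a=0$ otherwise. Define
\[
A_a(\la)=L_a+\rem\big(g-L_a,V_a(\la)\big),\qquad A=\sum_a\chi_aA_a.
\]
The functions $A_a$ are holomorphic, take values in $\clp_n$, and are
bounded by a constant $C_g$. They vanish for $|a|>2$, since then
$V_a=1$. As $\sum_a\db\chi_a=0$, every polynomial $h$ satisfies
\begin{equation}\label{dbar}
\db A=\sum_a(\db\chi_a)(A_a-h).
\end{equation}
Taking $h=0$ gives (i). For (ii) take $h=g$, and note that $V_a(\la)$
divides $A_a(\la)-g$ and that $1-r_a\le8\theta\,\fm_\ell(\la)$ for
$\la\in D(a,\delta\ell)$.

By \eqref{dbar} with $h=L(\la_0)$, part (iii) will follow once we show
that
\begin{equation}\label{local}
A_a(\la)\to L(\la_0)
\end{equation}
whenever $\ell\to0$, $a=\la_0+O(\ell)$ and $\la\in D(a,\delta\ell)$.
Let $\la_0$ be a Lebesgue point of $L$ at which \eqref{density} and
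Proposition \ref{sheets} hold.

The kernel $(1+|w-\la_0|/\ell)^{-3}$ is a mixture of characteristic
functions of discs centred at $\la_0$. Discs larger than a fixed
radius have total weight $O(\ell^3)$, which is
$o(\fm_\ell(\la_0))$ by \eqref{density}. Hence
\[
\int\|L(w)-L(\la_0)\|\big(1+|w-\la_0|/\ell\big)^{-3}\,d\om(w)
=o(\fm_\ell(\la_0)).
\]
The kernels centred at $a$ and at $\la_0$ are comparable, so
$L_a\to L(\la_0)$.

By continuity it is enough to prove \eqref{local} for points $\la$
which are not critical values of $\vp$. By compactness we may work
along a sequence on which $V_a(\la)$ has constant degree and converges
to some $V$. Every zero $\zeta$ of $V_a(\la)$ satisfies
$1-|\zeta|>4^{-n}\theta\,\fm_\ell(a)$. So by \eqref{mass} and
Proposition \ref{sheets}, $V$ divides $W_{\la_0}$, which in turn
divides $g-L(\la_0)$. Therefore
\[
\rem\big(g-L_a,V_a(\la)\big)\to\rem\big(g-L(\la_0),V\big)=0,
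\]
and \eqref{local} is proved.
\end{proof}

\begin{Theorem}\label{approx}
Let $g$ be a rational function of $z$ and let $\eps>0$. Then there are
$v\in\clv$ and a finite Blaschke product $B$ such that
\[
B(0)>1-\eps,\qquad B(g-v)\in N^+,\qquad\|g-v\|_0<\eps.
\]
\end{Theorem}

\begin{proof}
By Lemma \ref{division} and the density of the polynomials in $N^+$,
we may assume that $g$ is a polynomial. Fix $\theta$ and take $A$ from
Proposition \ref{smooth}. Tile the plane by closed squares $\Delta$ of
side $\ell$ with centres $\la_\Delta$, keep those which meet
$\supp A$, and put $M_\Delta=\ell\sup_\Delta\|\db A\|$.

The function $\big(\db A(\la),(\la-\la_\Delta)\db A(\la)\big)$ takes
values in a real space of dimension $4n$. By Carath\'eodory's theorem,
its integral over $\Delta$ with respect to area equals its integral
with respect to a positive measure $\tau_\Delta$ of mass $\ell^2$,
consisting of at most $4n+1$ atoms in $\Delta$. Let $Z$ be the finite
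set of all these atoms, and define
\[
S(w)=\frac1\pi\sum_\Delta\int\frac{\db A(\la)}{w-\la}\,d\tau_\Delta(\la),
\qquad v(z)=S(\vp(z))(z).
\]
Then $S$ is a rational function with values in $\clp_n$, so
$v\in\clv$.

We first consider the poles of $v$. Let $B$ be the Blaschke product,
normalized by $B(0)\ge0$, formed from the zeros $\zeta$ of $\vp-\la$
with $\la\in Z$ and $1-|\zeta|\le8\theta\,\fm_\ell(\la)$. Propositions
\ref{smooth}(ii) and \ref{bmo}(c) show that $Bv\in N^+$. Every square
contributes at most $4n+1$ points to $Z$, so
$\sum_{\la\in Z}(1+|w-\la|/\ell)^{-3}\le C$ for all $w$. Integrating,
we get
\begin{equation}\label{summass}
\sum_{\la\in Z}\fm_\ell(\la)\le C,
\end{equation}
and hence
\[
1-B(0)\le8n\theta\sum_{\la\in Z}\fm_\ell(\la)\le C\theta.
\]
We now fix $\theta$ so that $C\theta<\eps$.

It remains to show that $\|g-v\|_0\to0$ as $\ell\to0$. Compare $S$
with the Cauchy--Pompeiu formula
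\[
A(w)=\frac1\pi\int\frac{\db A(\la)}{w-\la}\,d^2\la.
\]
If $|w-\la_\Delta|\ge2\ell$, the first two terms in the expansion of
$(w-\la)^{-1}$ about $\la_\Delta$ cancel, so $\Delta$ contributes at
most $CM_\Delta\ell^3|w-\la_\Delta|^{-3}$ to $\|A(w)-S(w)\|$. Each
remaining square contributes at most $CM_\Delta X(w)$, where
$X(w)=1+\ell/\dist(w,Z)$. Thus
\[
\|A-S\|\le C\eta X,\qquad
\eta(w)=\sum_\Delta M_\Delta\big(1+|w-\la_\Delta|/\ell\big)^{-3}.
\]
By Proposition \ref{smooth}(i) and (iii), $\eta$ is bounded
independently of $\ell$ and tends to zero $\om$-almost everywhere. By
Proposition \ref{bmo}(b), \eqref{mass} and \eqref{summass},
\[
\om\{w:\dist(w,Z)<s\ell\}\le Cs^c.\qquad(0<s<1)
\]
So $\int X^q\,d\om\le C$ for some $q\in(0,1)$ depending only on $n$.
The Cauchy--Schwarz inequality now gives
\[
\int\log(1+\|A-S\|)\,d\om\le C\int(\eta X)^{q/2}\,d\om
\le C\Big(\int\eta^q\,d\om\Big)^{1/2}\to0.
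\]
Also $A\to L$ boundedly $\om$-almost everywhere. By \eqref{interp},
\[
\|g-v\|_0\le\int\log(1+C\|L-S\|)\,d\om\to0.\qedhere
\]
\end{proof}

\section{Rank of $T_\vp$}

\begin{Theorem}\label{main}
For every non-constant $\vp\in H^\infty$,
\[
\nu(\vp)\le\rank T_\vp\le\nu(\vp)+1.
\]
More precisely, if $n=\nu(\vp)<\infty$, then the $n+1$ functions
\[
F,\ zF,\ \dots,\ z^{n-1}F,\ f
\]
generate $H^2$ under $T_\vp$ for all pairs $(F,f)$ in a dense
$G_\delta$ subset of $H^2\times H^2$.
\end{Theorem}

\begin{proof}
The lower bound is Proposition \ref{lower}. Let $n=\nu(\vp)<\infty$.
For $h\in H^2$ and $\eps>0$, the set
\[
\mathcal U(h,\eps)=\big\{(F,f)\in H^2\times H^2:
\dist\big(h,\ F\clm+\C[\vp]f\big)<\eps\big\}
\]
is open. By Baire's theorem and separability, it is enough to prove
that it is dense.

Consider pairs $(F_0,f_0)$ of non-zero polynomials such that the zeros
of $F_0$ in $\D$ are simple, $\vp$ takes distinct values at these
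zeros, and $f_0$ vanishes at none of them. Such pairs are dense in
$H^2\times H^2$, and we fix one. Lagrange interpolation and Beurling's
theorem give polynomials $h_0$ and $q$ with
\[
\|h-F_0h_0-q(\vp)f_0\|<\eps/2.
\]

Our first step is to move $(F_0,f_0)$ slightly so that a polynomial in
$\vp$ annihilates the second function modulo the others. Apply Theorem
\ref{approx} to $f_0/F_0$ with a small tolerance $\gamma>0$, obtaining
$v$ and $B$. Let $e=f_0/F_0-v$, and let $E$ be the outer function with
$|E|=(1+|e|)^{-1}$ on $\T$ and $E(0)>0$. The function $U=BE$ satisfies
$\|U\|_\infty\le1$ and $U(0)>1-2\gamma$. Also $Ue$ lies in $N^+$ and
is bounded by $1$ on $\T$, so $Ue\in H^\infty$. We have
\[
\|1-U\|^2\le2-2U(0)<4\gamma,\qquad\|Ue\|^2\le\|e\|_0<\gamma.
\]
Hence the bounded holomorphic functions
\[
F=UF_0,\qquad f=Fv=Uf_0-F_0Ue
\]
tend to $F_0$ and $f_0$ in $H^2$ as $\gamma\to0$. For small $\gamma$
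we therefore have
\begin{equation}\label{near}
\|h-Fh_0-q(\vp)f\|<\eps/2.
\end{equation}
Writing $v=p/Q(\vp)$ with $p\in\clm$, we obtain the desired relation
\begin{equation}\label{relation}
Q(\vp)f=Fp.
\end{equation}

In the second step we add a new vector to $f$ with a small
coefficient, and recover it by means of $Q(\vp)$. By Lemma
\ref{division} there is a $p_1\in\clm$ with $h_0-p_1\in Q(\vp)N^+$.
The bounded function $F(h_0-p_1)$ is then divisible by the inner
factor of $Q(\vp)$. By Beurling's theorem there is an $x\in H^2$ with
\begin{equation}\label{rest}
\|Fh_0-Fp_1-Q(\vp)x\|<\eps/4.
\end{equation}
Put $f_t=f+tx$, where $t>0$. By \eqref{relation},
\[
Q(\vp)x=t^{-1}\big(Q(\vp)f_t-Fp\big).
\]
So the vector $Fp_1+Q(\vp)x+q(\vp)f_t$ belongs to $F\clm+\C[\vp]f_t$.
By \eqref{near} and \eqref{rest}, its distance to $h$ is less than
$\eps$ when $t$ is small. Thus $(F,f_t)\in\mathcal U(h,\eps)$, and
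this pair is as close to $(F_0,f_0)$ as we wish.
\end{proof}

\begin{Corollary}
The operator $T_\vp$ has finite rank, in the sense of Section 1, if
and only if $\vp$ has bounded valence. If $n=\sup d<\infty$, then
\[
n\le\rank T_\vp\le5n.
\]
If in addition $\vp$ is one-to-one on a subset of $\T$ of full
measure, then $\rank T_\vp$ is $n$ or $n+1$.
\end{Corollary}

\begin{proof}
By Proposition \ref{boundary}, $n\le\nu(\vp)\le5n-1$, and $\nu(\vp)=n$
when $b=1$ almost everywhere. Now apply Theorem \ref{main}.
\end{proof}

\section{Concluding Remarks}

We finish by showing that both values in Theorem \ref{main} occur. A
cyclic $T_\vp$ has a univalent symbol, by Proposition \ref{lower}, so
the case $n=1$ of the next result describes all cyclic analytic
Toeplitz operators. It combines outer weights, as used in \cite{AKS},
with the following part of Thomson's theorem \cite{T}. Let $\mu\ne0$
be a compactly supported measure without atoms, and suppose that the
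closure $P^2(\mu)$ of the polynomials in $L^2(\mu)$ contains no
non-trivial characteristic function. Then the analytic bounded point
evaluations form a domain $\Omega$, and evaluation maps
$P^2(\mu)\cap L^\infty(\mu)$ onto $H^\infty(\Omega)$.

\begin{Proposition}\label{cyclic}
Let $\psi$ be a conformal map of $\D$ onto a bounded domain $G$, and
let $\vp(z)=\psi(z^n)$. Then $\rank T_\vp=n$ if and only if for every
$a\in\partial G$ there are polynomials $p_k$ with $p_k(a)=1$ and
$\|p_k(\psi)\|_0\to0$.
\end{Proposition}

\begin{proof}
The operator $T_\vp$ is unitarily equivalent to the direct sum of $n$
copies of $T_\psi$. Suppose that the columns of an $n\times n$ matrix
$F$ over $H^2$ generate this direct sum. There are matrices $X_k$ over
$\C[\psi]$ with $FX_k\to I$. Then $\det F\det X_k\to1$ in $N^+$, so
$\det F$ is outer and $F^{-1}$ has entries in $N^+$. Given
$u\in H^\infty$, choose columns $x_k$ over $\C[\psi]$ such that $Fx_k$
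tends to $u$ times the first column of $F$. The first entries of the
$x_k$ tend to $u$ in $N^+$. Thus $\C[\psi]$ is dense in $N^+$. For
$a\in\partial G$ the function $\psi-a$ is outer, by Proposition
\ref{bmo}(c). Choose polynomials $q_k$ with
$q_k(\psi)\to(\psi-a)^{-1}$, and put $p_k(w)=1-(w-a)q_k(w)$.

For the converse it is enough to show that $T_\psi$ is cyclic. Let
$\{a_j\}$ be dense in $\partial G$. Choose polynomials $p_{j,k}$ with
$p_{j,k}(a_j)=k$ and $\|p_{j,k}(\psi)\|_0\le2^{-j-k}$. Let $F$ be the
outer function with modulus $\big(1+\sum_{j,k}|p_{j,k}(\psi)|\big)^{-1}$,
and let $\mu$ be the image of $|F|^2\,dm$ under $\psi$. The map
$p\mapsto Fp(\psi)$ extends to an isometry of $P^2(\mu)$ onto
$[F]_{T_\psi}$. So $P^2(\mu)$ has no non-trivial characteristic
function, and $G\subseteq\Omega$. No $a_j$ is a bounded point
evaluation, so the domain $\Omega$ misses $\partial G$ and equals $G$.
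By Thomson's theorem, $[F]_{T_\psi}$ contains $FH^\infty$, which is
dense in $H^2$.
\end{proof}

For $\vp(z)=z^n$ both the rank and the local rank equal $n$. For an
example of the other kind, let $\Gamma$ be the von Koch snowflake
curve and let $D_0$ be a small disc centred on $\Gamma$. Let
$\Gamma_0$ be a subarc of $\Gamma$ running from the centre to its
first exit from $D_0$, and let $\psi$ map $\D$ conformally onto
$G=D_0\setminus\Gamma_0$. Since $\Gamma$ has no tangents, the harmonic
measures of its two sides are mutually singular \cite{BCGJ}. Hence
$\psi$ is one-to-one almost everywhere on $\T$, and
$\vp(z)=\psi(z^n)$ has local rank $n$.

Let $D_1$ be a small disc centred at an inner point $a$ of $\Gamma_0$.
Both sides of $\Gamma$ are John domains, so Harnack's inequality gives
an $s>0$ such that
\[
1-|\psi^{-1}(w)|\ge c\,\dist(w,\Gamma)^s.\qquad(w\in D_1\setminus\Gamma)
\]
For a polynomial $p$, the subharmonic function $u=\log(1+|p|)$ then
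satisfies
\[
u(w)\le C\,\|p(\psi)\|_0\dist(w,\Gamma)^{-s}
\]
on $D_1\setminus\Gamma$, by \eqref{poisson}. Non-negative subharmonic
functions obey $u(a)^q\le C_{q,D_1}\int_{D_1}u^q\,d^2w$ for every
$q>0$ (see \cite{P}). The function $\dist(w,\Gamma)^{-sq}$ is
integrable on $D_1$ when $sq<2-\log4/\log3$. Consequently
\[
\log(1+|p(a)|)\le C\|p(\psi)\|_0,
\]
and the condition in Proposition \ref{cyclic} fails. By Theorem
\ref{main}, $\rank T_\vp=n+1$.

Thus the choice between $\nu(\vp)$ and $\nu(\vp)+1$ can depend on the
fine geometry of the boundary values. We leave open the problem of
making this choice for a general symbol with $\nu(\vp)\ge2$.

\end{document}
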